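\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newcommand{\diag}{\mathop{\mathrm{diag}}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\al}{\alpha}
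\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\vt}{\vartheta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}

\begin{document}

\title[The intensity determines almost every field]{Backus problem in geophysics:\\ the intensity determines almost every field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Backus's problem asks to recover a harmonic potential outside the Earth from the intensity of its gradient. It has been known since 1970 that the intensity on the Earth's surface does not always determine a magnetic field. We prove that, for sources at a positive depth, intensity data alone almost always do.

First, almost every magnetic potential is determined up to sign, with H\"older stability, by its intensity on two concentric spheres. Uniqueness holds on an open dense set, and with probability one in the standard Gaussian model of the core field. No smallness or symmetry is assumed. Second, among the potentials harmonic outside a given core, one sphere suffices for a prevalent and residual set of fields of finite energy. Third, one sphere gives local uniqueness near the dipole if and only if the relative radius of the core is less than $1/\sqrt3$.

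The proofs rest on an entropy bound for pairs of fields with equal intensities and on a nonlinear a priori estimate on the complexified sphere.
\end{abstract}

\keywords{Backus problem, geomagnetic potential, generic uniqueness, Lie ball}
\subjclass[2020]{35J65, 35R30, 86A25, 31B20}

\maketitle
\raggedbottom

\section{Introduction}

Can the magnetic field of a planet be recovered from its strength alone? The question matters because a scalar magnetometer does not need to know its own orientation. It has a simple mathematical form.

Let the unit sphere $\cS\subset\RR^3$ stand for the Earth's surface, and let $\Om$ be its exterior. Backus's problem is
\begin{equation}\label{backus}
\De u=0 \ \mbox{ in } \ \Om,\qquad |\na u|=g \ \mbox{ on } \ \cS,\qquad u\to0 \ \mbox{ as } \ |x|\to\infty .
\end{equation}
When $g$ comes from an actual field, a solution exists. The issue is whether it is the only one, apart from its opposite.

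Backus \cite{Ba1} proved uniqueness in the gravitational case, where the normal derivative has a fixed sign, and among finite sums of spherical harmonics. In \cite{Ba2} he found essentially different magnetic fields with the same intensity on $\cS$. The uniqueness theorems for general magnetic fields that we know of need either data of another kind or three-dimensional data. Jorge and Magnanini \cite{JM} prescribe the potential on a suitable subset of $\cS$. Khokhlov, Hulot and Le Mou\"el \cite{KHL} prescribe the dip equator, the curve where the field is horizontal. Backus \cite{Ba1,Ba3} prescribes the intensity throughout a region of space. Glotov \cite{Gl} proposed to add only the normal derivative of the intensity, and derived from these data a degenerate elliptic equation on the boundary.

Existence has been studied near the monopole in \cite{Jo} and by comparison methods in \cite{DDO}. Kan, Magnanini and Onodera \cite{KMO1} solved \eqref{backus} for axially symmetric data near the \textit{dipole}
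$$
d(x)=x_3/|x|^3 ;
$$
see \cite{KMO2} for the interior problem. They select a solution by prescribing its value on the equator. Kaiser \cite{Ka} proved that axially symmetric intensities admit infinitely many solutions, and stressed that uniqueness is the more pressing question in practice.

\medskip

Our purpose is to prove uniqueness from intensities alone, measured on surfaces, for fields of any size and shape. We use a fact that \eqref{backus} ignores: the sources of the main field are buried.

For $0<\rho<1$, let $\cH_\rho$ be the space of real functions that are harmonic in $\{|x|>\rho\}$ and vanish at infinity, with the topology of locally uniform convergence. For the Earth's core, $\rho\approx0.547$. We set $\cH=\bigcup_{\rho<1}\cH_\rho$. Every $u\in\cH$ has an expansion
$$
u(x)=\sum_{l=0}^\infty |x|^{-l-1}u_l(x/|x|),
$$
where $u_l$ is a spherical harmonic of degree $l$. The coordinates of the $u_l$ in a real orthonormal basis are the \textit{Gauss coefficients}. The \textit{magnetic} potentials form the subspace $\cM_\rho=\{u\in\cH_\rho:u_0=0\}$.

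A random element of $\cM_\rho$ is called \textit{admissible} if its Gauss coefficients are independent and, for some $Q>1$, those of degree $l\ge1$ have densities bounded by $Q^l$. The Gaussian model of the core field of Constable and Parker \cite{CP} is admissible. So is its sum with any fixed element of $\cM_\rho$. We write $\cS_R=\{|x|=R\}$.

\begin{thm}[Two spheres]\label{thm:two}
Let $0<\rho<1<R$, and let $u$ be an admissible random element of $\cM_\rho$. With probability one, the following statements hold.
\begin{enumerate}[(i)]
\item If $v\in\cH$ and $|\na v|=|\na u|$ on $\cS\cup\cS_R$, then $v=\pm u$.
\item For every bounded subset of $\cH_\rho$ and every $0<\al<\log(1/\rho)/\log(R/\rho)$, there is a constant $C$ such that all $v$ in that subset satisfy
$$
\min_\pm\|v\mp u\|_{H^1(\cS)}\le C\max_{\cS\cup\cS_R}\bigl||\na v|-|\na u|\bigr|^\al .
$$
\end{enumerate}
Moreover, $\cM_\rho$ has an open dense subset whose elements are determined in $\cH_\rho$, up to sign, by their intensity on $\cS\cup\cS_R$.
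\end{thm}

For the ground and a satellite at $R=1.07$, the bound on $\al$ is about $0.9$.

If the competitors are harmonic down to the same depth as $u$, a single sphere is usually enough. Let $\cH^s_\rho$ be the Hilbert space of those $u\in\cH_\rho$ for which
$$
\sum_{l=0}^\infty(l+1)^{2s}\rho^{-2l}\|u_l\|_{L^2(\cS)}^2<\infty .
$$
For $s=1/2$, this means that the energy $\int_{|x|>\rho}|\na u|^2dx$ is finite.

\begin{thm}[One sphere]\label{thm:one}
Let $0<\rho<1$ and $0\le s<3/4$. Let $\cU$ be the set of $u\in\cH_\rho^s$ such that $\pm u$ are the only solutions in $\cH_\rho$ of \eqref{backus} with $g=|\na u|$. Then $\cU$ is a dense $G_\de$ subset of $\cH^s_\rho$. Moreover, there is a random magnetic potential $p$, with values in a compact subset of $\cH_\rho^s$, such that
$$
\mathbb{P}(u+p\in\cU)=1\quad\mbox{for every } \ u\in\cH^s_\rho .
$$
The same statements hold in the subspace $\cH^s_\rho\cap\cM_\rho$.
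\end{thm}

Thus $\cU$ is \textit{prevalent} in the sense of \cite{HSY}. Since $|\na u|^2$ is real-analytic, the uniqueness statements in both theorems only need data on a subset of positive area of each sphere.

Near the dipole we obtain local uniqueness with no exceptional set.

\begin{thm}[The dipole]\label{thm:dipole}
Let $0<\rho<1<R$.
\begin{enumerate}[(i)]
\item The map $u\mapsto|\na u|\big|_{\cS\cup\cS_R}$ is injective on a neighborhood of $d$ in $\cH_\rho$.
\item The map $u\mapsto|\na u|\big|_{\cS}$ is injective on some neighborhood of $d$ in $\cH_\rho$ if and only if $\rho<1/\sqrt3$.
\end{enumerate}
\end{thm}

The Earth's core lies just below the threshold $1/\sqrt3\approx0.577$. The negative half of (ii) is in substance Backus's example \cite{Ba2}.

Two limitations should be stated. The exceptional set in Theorem~\ref{thm:one} is nonempty for every $\rho$ (Appendix~\ref{app}), and the proof of that theorem uses the roughness of typical fields at $|x|=\rho$. Theorem~\ref{thm:two} needs no roughness, but we do not know whether any field fails to be determined by two spheres.

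We end with a comment on the proofs. For two spheres, the pairs of fields with equal intensities solve a $2\times2$ system that, outside a degenerate case, is elliptic almost everywhere in phase space. Such pairs therefore have only $o(N^2)$ degrees of freedom up to degree $N$, too few to carry probability. For one sphere, we continue the boundary condition to the complexified sphere. Near the edge of the domain of continuation it reduces to a complex Burgers equation, forced by the curvature of $\cS$. A Liouville theorem for this equation bounds a potential by its intensity. We then place small singularities on the core, and show that a competitor would have to branch near them.

The continuation to the Lie ball and the representation on its null cone are classical \cite{Si,Mo}. We also borrow the averaging method of Weinstein \cite{We} and the commutator argument of H\"ormander \cite{Ho1}. The scheme of covering a set of ambiguous configurations by countably many pieces with null projection also appears in \cite{RM}.

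Section~\ref{sec:lie} contains the a priori estimate. Section~\ref{sec:linear} treats the linearized problem and proves Theorem~\ref{thm:dipole}. Theorems~\ref{thm:two} and~\ref{thm:one} are proved in Sections~\ref{sec:two} and~\ref{sec:one}. Statements (i) and (ii) of Theorem~\ref{thm:two} do not depend on Section~\ref{sec:lie}.

\section{Harmonic potentials on the Lie ball}\label{sec:lie}

\subsection{The complexified boundary condition}
Let $u\in\cH_\rho$ and $t=\rho^2$. The formula $u(x)=|x|^{-1}U(\rho x/|x|^2)$ defines a harmonic function $U$ in the unit ball. For $x\in\cS$ we have $|\na u(x)|^2=G_t[U](\rho x)$, where
$$
G_t[U]=t\,\na U\cdot\na U+2U\,DU+U^2,\qquad D=z\cdot\na .
$$
For real $U$,
\begin{equation}\label{radial}
G_t[U]\ge(U+DU)^2\quad\mbox{on the real sphere } \ |z|^2=t .
\end{equation}
If $U+DU$ vanishes on that sphere, then $U=0$, as one sees by expanding $U$ in homogeneous polynomials.

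We identify $z\in\CC^3$ with the symmetric matrix
$$
Z=\begin{pmatrix}\xi&iw\\ iw&\eta\end{pmatrix},\qquad \xi=z_1+iz_2,\quad\eta=z_1-iz_2,\quad w=z_3 .
$$
Then $\det Z=z\cdot z$, $\De=4\pa_\xi\pa_\eta+\pa_w^2$ and $\na U\cdot\na U=4U_\xi U_\eta+U_w^2$. The maps $Z\mapsto kZk^T$, $k\in SU(2)$, are the real rotations.

Let $s_1\ge s_2$ be the singular values of $Z$. The \textit{Lie ball} is $\LL=\{s_1<1\}$. Every harmonic function in the unit ball extends holomorphically to $\LL$, and the extension is continuous for locally uniform convergence \cite{Si,Mo}. With $\mathbb B$ the unit ball of $\CC^2$, we set
\begin{gather*}
\de(Z)=1-s_1,\qquad \LL_\vt=\{Z\in\LL:s_2\le\vt\},\qquad \cN=\LL_0=\{aa^T:a\in\mathbb B\},\\
\cQ_t=\{Z\in\LL:\det Z=t\}\subset\LL_{\sqrt t}.
\end{gather*}
By Takagi's factorization, a rotation brings any $Z$ to the \textit{normal form} $\diag(\xi,\eta)$ with $\xi\ge|\eta|$. In particular, $\cQ_t$ is a connected complexification of the real sphere $|z|^2=t$. Hence, if $u,v\in\cH_\rho$ have the same intensity on $\cS$, then $G_t[U]=G_t[V]$ on $\cQ_t$.

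We shall use the Forelli--Rudin estimates \cite[Proposition 1.4.10]{Ru} in the following form. For $b\in\mathbb B$ and $c>0$,
\begin{equation}\label{FR}
\int_{\mathbb B}\frac{da}{|1-\lan b,a\ran^2|^{3+c}}+\int_{\pa\mathbb B}\frac{d\si}{|1-\lan b,\si\ran^2|^{2+c}}\le\frac{C}{(1-|b|^2)^c}.
\end{equation}

\subsection{Weights and linear estimates}
A \textit{gauge} is a positive function $\phi$ on $(0,\infty)$ such that $\phi(x)/\phi(y)\le\max(x/y,y/x)^{1/4}$. The \textit{weight} with gauge $\phi$ and center $\si\in\pa\mathbb B$ is
$$
\mu=\de^{-2}\,\ell_\si\,\phi(\ell_\si),\qquad \ell_\si(Z)=|1-\bar\si^TZ\bar\si|\ge\de(Z).
$$
The class of weights is invariant under rotations and positive multiples. For a possibly complex-valued harmonic function $U$, we write
$$
U\prec\mu\quad\mbox{if}\quad |U(0)|\le\mu(0) \ \mbox{ and } \ |DU|\le\mu \ \mbox{ on } \ \cN .
$$
In the next two lemmas, $C$ depends only on $\vt<1$.

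\begin{lem}\label{lem:weight}
Let $Z\in\LL_\vt$ be in normal form, and let $Z'\in\LL$ have coordinates $\xi',\eta',w'$. Every weight satisfies
\begin{equation}\label{temperate}
\mu(Z')\le C\mu(Z)\Bigl(\frac{\de(Z)}{\de(Z')}\Bigr)^2\Bigl(1+\frac{|1-\xi'|}{\de(Z)}\Bigr)^{5/4}.
\end{equation}
In particular, for all $Z\in\LL_\vt$ and $0\le\tau\le1$,
\begin{equation}\label{ray}
\mu(\tau Z)\le C\mu(Z)\bigl(\de(Z)/\de(\tau Z)\bigr)^{3/4}.
\end{equation}
\end{lem}

\begin{proof}
If $a\in\CC^2$ and $|a|\le1$, then both $|a_2|^2$ and $1-\xi$ are at most $|1-\xi\bar a_1^2|$. Hence
\begin{equation}\label{elementary}
|1-\bar a^TZ\bar a|\ge(1-\vt)|1-\xi\bar a_1^2|,\qquad |1-a_1^2|\le2|1-\xi\bar a_1^2| .
\end{equation}
Thus $\nu=|1-\si_1^2|$ is at most $C\ell_\si(Z)$. Since $|\si_2|^2\le\nu$ and $|w'|^2\le1-|\xi'|^2\le2|1-\xi'|$, expanding $\bar\si^TZ'\bar\si$ gives
$$
\ell_\si(Z')\le3(\nu+|1-\xi'|)\le C\ell_\si(Z)\bigl(1+|1-\xi'|/\de(Z)\bigr).
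$$
Now \eqref{temperate} follows, because $x\phi(x)$ is increasing and $x^{-1/4}\phi(x)$ is nonincreasing.
\end{proof}

Note that $\de(\tau Z)$ is comparable to $\de(Z)+1-\tau$. By \eqref{ray},
\begin{equation}\label{mubar}
\bar\mu(Z):=\int_0^1\mu(\tau Z)\,d\tau\le C\de(Z)^{3/4}\mu(Z)\quad\mbox{on } \ \LL_\vt .
\end{equation}

\begin{lem}[From the null cone to the Lie ball]\label{lem:transfer}
If $U\prec\mu$, then $|DU|\le C\mu$ and $|U|\le C\bar\mu$ on $\LL_\vt$. At the points $\diag(\xi,\eta)\in\LL_\vt$ with $|\xi|\ge|\eta|$,
\begin{equation}\label{diagonal}
|U_\xi|+|U_{\xi\eta}|\le C\mu,\qquad|U_w|\le C\de^{1/2}\mu,\qquad|U_\eta|+|U_{\eta\eta}|\le C\bar\mu .
\end{equation}
\end{lem}

\begin{proof}
Set $f=DU$. A multiple of $(1-\lan b,a\ran)^{-5}$ reproduces the holomorphic functions on $\mathbb B$ that are integrable for $(1-|a|^2)^2da$; see \cite[Theorem 2.2]{Zh}. The even part of this kernel has the form $K(\lan b,a\ran^2)$, with $|K(\zeta)|\le C|1-\zeta|^{-5}$. We have
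$$
f(Z)=\int_{\mathbb B}f(aa^T)\,K(\bar a^TZ\bar a)\,(1-|a|^2)^2\,da .
$$
Indeed, both sides are harmonic and they agree on $\cN$, while a harmonic polynomial divisible by $z\cdot z$ is zero. For $Z$ in normal form, \eqref{temperate}, \eqref{elementary} and \eqref{FR} now give
$$
|f(Z)|\le C\mu(Z)\,\de(Z)^{3/4}\int_{\mathbb B}|1-\xi\bar a_1^2|^{-15/4}\,da\le C\mu(Z).
$$
The bound for $U$ follows from $U(Z)=U(0)+\int_0^1f(\tau Z)\,d\tau/\tau$. Here we use the Schwarz lemma for $\tau\le1/2$, and the inequality $\mu(0)\le C\bar\mu(Z)$, which follows from \eqref{ray}.

For \eqref{diagonal}, a diagonal rotation reduces us to $Z$ in normal form. Put $c=(1-\vt)/4$ and $\vt'=\vt+2c$. Consider the polydisc about $Z$ with radii $c\de(Z)$, $c$, $c\de(Z)^{1/2}$ in $\xi,\eta,w$. Its points $Z'$ satisfy
$$
s_2(Z')\le\vt',\qquad s_1(Z')\le\max(|\xi'|,\vt')+|w'|^2/c\le1-c\,\de(Z).
$$
So $|f|\le C\mu(Z)$ there, by the first part and \eqref{temperate}. Cauchy's inequalities give $|\pa_\xi^i\pa_\eta^j\pa_w^kf|\le C\de^{-i-k/2}\mu$ at $Z$ for $i+j+k\le2$. Insert these bounds, at the points $\tau Z$, into
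$$
\pa^\be U(Z)=\int_0^1\tau^{|\be|-1}(\pa^\be f)(\tau Z)\,d\tau\qquad(|\be|\ge1),
$$
and use \eqref{ray}.
\end{proof}

\subsection{Blow-up at the boundary}
Let
$$
h(X,y,\eta)=-\re X-\frac{|y|^2-\re(\bar\eta y^2)}{1-|\eta|^2},\qquad \cD=\{|\eta|<1,\ h>0\}\subset\CC^3 .
$$
Each slice $\cD_t=\{(X,y):(X,y,t)\in\cD\}$ is convex.

\begin{lem}\label{lem:blowup}
Let $U_n\prec\mu_n$, $\ve_n\to0^+$ and $t_n\to t\in(0,1)$. Put $M_n=\mu_n(\diag(1-\ve_n,0))$ and
$$
W_n(X,y,\eta)=\frac{U_n(\xi,\eta,w)}{\ve_nM_n},\qquad \xi=1+\ve_nX,\quad w=\ve_n^{1/2}y .
$$
Then $W_n$ and each of its derivatives are locally $O(\ve_n^{-1/4})$ in $\cD$. Along a subsequence, $\pa_XW_n\to A$ and $\pa_yW_n\to B$ locally uniformly in $\cD$, where
\begin{equation}\label{AB}
A_y=B_X,\qquad B_y=-4A_\eta,\qquad |A|\le C_\vt\,h^{-2}(1+|X|)^{5/4} \ \mbox{ if } \ |\eta|<\vt<1 .
\end{equation}
Let $J_n=(4t_n\pa_\eta W_n+2W_n)|_{\eta=t_n}$. Locally uniformly in $\cD_t$,
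\begin{gather}
\pa_XJ_n\to2A-tB_y,\qquad\pa_yJ_n\to2B+4tB_\eta,\label{dJ}\\
\bigl(J_n\,\pa_XW_n+t_n(\pa_yW_n)^2\bigr)\big|_{\eta=t_n}=\frac{G_{t_n}[U_n]}{\ve_nM_n^2}+o(1).\label{model}
\end{gather}
Here $G_{t_n}[U_n]$ is evaluated at the point of $\cQ_{t_n}$ with the given $\xi$ and $w$.
\end{lem}

\begin{proof}
We omit the index $n$ and work on compact subsets of $\cD$. There $s_1\to1$ and $s_2\to|\eta|$. The identity
$$
(1-s_1^2)(1-s_2^2)=(1-|\xi|^2)(1-|\eta|^2)-2|w|^2+2\re(\bar\xi\bar\eta w^2)+|w|^4
$$
shows that $\de/\ve\to h$. By Lemma~\ref{lem:transfer}, \eqref{mubar} and \eqref{temperate}, we get $W=O(\ve^{-1/4})$, and Cauchy's inequalities give the same for its derivatives. Consequently,
$$
DU/M=(1+\ve X)W_X+\ve yW_y+\ve\eta W_\eta=W_X+O(\ve^{3/4}).
$$
So $W_X$ is locally bounded, and its limits obey the bound in \eqref{AB}.

The Laplace equation reads $W_{yy}=-4W_{X\eta}$. Hence the $X$- and $y$-derivatives of $W_y$ are locally bounded. By \eqref{diagonal}, so is $W_y(-1,0,\eta)$. Thus $W_y$ is locally bounded, and Montel's theorem gives \eqref{AB} and \eqref{dJ}. Finally,
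$$
\frac{G_t[U]}{\ve M^2}=t(4W_XW_\eta+W_y^2)+2W\frac{DU}{M}+\ve W^2=(4tW_\eta+2W)W_X+tW_y^2+O(\ve^{1/2}).
$$
On $\cQ_t$ we have $\eta=t+O(\ve)$. Replacing $\eta$ by $t$ on the right costs another $O(\ve^{1/2})$.
\end{proof}

\subsection{A potential is bounded by its complexified intensity}

\begin{thm}[A priori estimate]\label{thm:apriori}
Let $V$ be a real harmonic function in the unit ball, and let $\mu$ be a weight. If $|G_t[V]|\le\de\mu^2$ on $\cQ_t$, then $V\prec C\mu$. The constant is independent of $V$ and $\mu$, and is locally uniform in $t\in(0,1)$.
\end{thm}

\begin{proof}
\textit{Step 1: reductions.} The mean value property for $V+DV$, together with \eqref{radial} and \eqref{temperate} at $Z=0$, gives $|V(0)|\le C\mu(0)$.

For $r<1$ close to $1$, we have $G_{t/r^2}[V(r\,\cdot)](Z)=G_t[V](rZ)$. By \eqref{ray}, $V(r\,\cdot)$ satisfies the hypothesis on $\cQ_{t/r^2}$ up to a fixed constant. We may therefore assume that $V$ is holomorphic near $\overline\LL$. Since $\mu\ge c\,\de^{-3/4}\mu(0)$ on $\cN$, the ratio $|DV|/\mu$ then attains its maximum on $\cN$.

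Suppose that these maxima are unbounded. Dividing by them and rotating, we find real functions $V_n\prec\mu_n$, numbers $t_n\to t\in(0,1)$, and points $Z_n=\diag(1-\ve_n,0)$ such that
$$
\mu_n(0)=1,\qquad|DV_n(Z_n)|=\mu_n(Z_n),\qquad|G_{t_n}[V_n]|\le o(1)\,\de\mu_n^2 \ \mbox{ on } \ \cQ_{t_n}.
$$
By Lemma~\ref{lem:transfer}, $(V_n)$ is a normal family on $\LL$, and by \eqref{radial} all its limits are zero. As $\mu_n(Z_n)\ge c$, it follows that $\ve_n\to0$. Lemma~\ref{lem:blowup} yields functions $A,B$ with $|A(-1,0,0)|=1$.

\smallskip
\textit{Step 2: $A$ vanishes on $\cD_t$.} Suppose that $A\ne0$ at $(X_0,y_0)\in\cD_t$. Near this point, \eqref{model} gives $J_n\to-tB^2/A$. So $(-tB^2/A)_X=2A-tB_y$, by \eqref{dJ}. Put $b=-B/A$ and $Y=\pa_y+b\,\pa_X$. The last equation and $A_y=B_X$ become
$$
Yb=-2/t,\qquad YA=-b_XA .
$$
Differentiating the first in $X$ gives $Yb_X=-b_X^2$, and hence $Y^2(1/A)=0$. Thus the integral curve of $Y$ through our point is the parabola
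$$
X=X_0+b_0\tau-\tau^2/t,\qquad y=y_0+\tau,
$$
and along it $(1+b_1\tau)A$ is a nonzero constant for small $\tau$. Here $b_0,b_1\in\CC$.

For real $\tau$, the function $h$ on the parabola is a quadratic polynomial with leading coefficient
$$
\frac1t-\frac1{1+t}>0 .
$$
It is therefore increasing along one of the two half-lines starting at $\tau=0$. On that half-line the parabola stays in $\cD_t$, and $(1+b_1\tau)A$ remains constant by analytic continuation. But \eqref{AB} gives $A=O(|\tau|^{-3/2})$ there, a contradiction.

\smallskip
\textit{Step 3: $A$ vanishes on $\cD$.} By \eqref{AB}, $4A_{X\eta}+A_{yy}=0$. If $\pa_\eta^kA=0$ on $\cD_t$, then $\pa_\eta^{k+1}A$ is independent of $X$ on $\cD_t$. It tends to $0$ as $X\to-\infty$, by \eqref{AB} and Cauchy's inequalities, so it vanishes. By induction $A\equiv0$, contrary to Step 1.
\end{proof}

\begin{cor}[Compactness]\label{cor:compact}
Let $u_n,v_n\in\cH_\rho$ satisfy $|\na u_n|=|\na v_n|$ on $\cS$. If $(u_n)$ is bounded in $\cH_\rho$, then $(v_n)$ has a subsequence that converges in $\cH_\rho$.
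\end{cor}

\begin{proof}
For $\rho<r<1$, the functions $G_{t/r^2}[V_n(r\,\cdot)]$ are uniformly bounded on $\cQ_{t/r^2}$. Apply Theorem~\ref{thm:apriori} with a large constant gauge, and then Lemma~\ref{lem:transfer}. As $r$ is arbitrary, $(V_n)$ is locally bounded in the unit ball.
\end{proof}

The corollary is false in the plane, where the functions $r^{-n}\cos(n\te)/n$ all have intensity $1$ on the unit circle.

\section{The linearized problem}\label{sec:linear}

\subsection{Transfer to the unit sphere}
We identify a potential with its trace on $\cS$. We write $\|\cdot\|$ for the norm of $L^2(\cS)$, and set
$$
\La f=\sum_l(l+1)f_l,\qquad|f|_\la=\|\la^\La f\| .
$$
The norms $|\cdot|_\la$ with $\la<1/\rho$ define the topology of $\cH_\rho$. Let $\Psi^j$ be the Fr\'echet space of classical pseudodifferential operators of order $j$ on $\cS$. We regard principal symbols as functions on the unit cosphere bundle $\Sigma\simeq SO(3)$, whose points are orthonormal pairs $(x,\om)$.

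The operator $\La$ belongs to $\Psi^1$ and has principal symbol $1$ on $\Sigma$. We recall two standard facts \cite[Chapters 25 and 29]{Ho2}. By \textit{Egorov's theorem}, the maps $P\mapsto e^{i\psi\La}Pe^{-i\psi\La}$ form a continuous group of automorphisms of $\Psi^1$, which transports principal symbols by the geodesic flow. By the \textit{local Weyl law}, if $P\in\Psi^0$ and $\Pi_N$ is the projection onto degrees less than $N$, then $N^{-2}\tr(\Pi_NP\Pi_N)$ tends to the mean over $\Sigma$ of the principal symbol of $P$.

For $r,\la\ge1$ we define, at first for finite expansions,
\begin{equation}\label{defT}
T_r[u]v=r^\La\bigl[r^2(\na u\cdot\na v)(r\,\cdot)\bigr],\qquad T_r^\la[u]=\la^\La\,T_r[u]\,\la^{-\La}.
\end{equation}
Note that $T_r[u]v=T_r[v]u$.

\begin{lem}\label{lem:symbol}
The map $(u,\la)\mapsto T_r^\la[u]$ extends continuously from $\cH_\rho\times[1,1/\rho)$ to $\Psi^1$. The principal symbol $p_r[u]$ of $T_r[u]$ is real-analytic on $\Sigma$, and
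\begin{equation}\label{p1}
p_1[u](x,\om)=(-x+i\om)\cdot\na u(x).
\end{equation}
If $u$ has pure degree $k$ and $u(x\cos\psi+\om\sin\psi)=\sum_{n=0}^kc_ne^{i(k-2n)\psi}$, then
\begin{equation}\label{pr}
p_r[u](x,\om)=\sum_{n=0}^k(2n+1)\,r^{-2n-1}c_n .
\end{equation}
\end{lem}

\begin{proof}
We have $T_1[u]f=\La u\,\La f+\na_\cS u\cdot\na_\cS f$, which gives \eqref{p1}. Let $u$ have pure degree $k$. Since $2\na_\cS u\cdot\na_\cS f=\De_\cS(uf)-u\De_\cS f-f\De_\cS u$, the operator $T_1[u]$ changes degrees by at most $k$. Its part that raises degrees by $j$ is
$$
A_j=\frac1{2\pi}\int_0^{2\pi}e^{-ij\psi}\,e^{i\psi\La}\,T_1[u]\,e^{-i\psi\La}\,d\psi,
$$
and
\begin{equation}\label{bands}
T_r^\la[u]=r^{-k-1}\sum_{|j|\le k}(\la r)^jA_j .
\end{equation}
By Egorov's theorem, each seminorm of $T^\la_r[u]$ in $\Psi^1$ is at most $C(k+1)^C\la^k\|u\|$. Summing over $k$ proves the first assertion.

Along the geodesic through $(x,\om)$, the symbol \eqref{p1} equals $\sum_n(2n+1)c_ne^{i(k-2n)\psi}$. With \eqref{bands}, this gives \eqref{pr}. By rotation invariance, $p_r[u_k]$ is a matrix coefficient of the representation of $SO(3)$ on harmonics of degree $k$. For $u\in\cH_\rho$ these terms decay exponentially in $k$, so their sum is analytic.
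\end{proof}

\subsection{Regular potentials}
Fix $R>1$. We call $u\in\cM_\rho$ \textit{regular} if $\na u\ne0$ on $\cS$ and the symbols $p_1[u]$, $p_R[u]$ have no common zero.

\begin{lem}\label{lem:regular}
An admissible random potential is almost surely regular.
\end{lem}

\begin{proof}
Let $E$ be the real space spanned by the harmonics of degrees $1,2,3$. We claim that, at each $(x,\om)$, the map $e\mapsto(p_1[e],p_R[e])$ sends $E$ onto $\CC^2$. Put $q=R^{-2}$ and $e(y)=2\re[c\,(y\cdot x+iy\cdot\om)^k]$ for $y\in\cS$. By \eqref{pr},
$$
(p_1[e],R\,p_R[e])=\bigl(c+(2k+1)\bar c,\ c+(2k+1)q^k\bar c\bigr).
$$
For $c=1$, the vectors with $k=1,2$ are real and have determinant $2(q-1)(10q+1)\ne0$. For $c=i$ the vectors are imaginary. Their imaginary parts have determinant $2(q-1)(5q-1)$ for $k=1,2$, and $14q^3-18q+4$ for $k=1,3$. The latter is nonzero at $q=1/5$, so the claim holds.

Fix the part $u'$ of degree greater than $3$. The points of $E\times\Sigma$ where both symbols of $u'+e$ vanish form a manifold of dimension $\dim E+3-4$. Its projection to $E$ is Lebesgue-null. The same argument applies to the zeros of the gradient, since $e\mapsto\na e(x)$ is onto $\RR^3$ and $\dim\cS=2$. Fubini's theorem concludes the proof.
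\end{proof}

We set $\cW(u,v)=p_1[u]\,p_R[v]-p_R[u]\,p_1[v]$.

\begin{lem}\label{lem:parallel}
If $u$ is regular, $v\in\cH$ and $\cW(u,v)\equiv0$, then $\na u\times\na v=0$ on $\cS$.
\end{lem}

\begin{proof}
Since $u$ has zero flux, $\na u(x_0)$ is tangential at some $x_0\in\cS$. Take an analytic orthonormal tangent frame $e_1,e_2$ near $x_0$, and write $\om=e_1\cos\psi+e_2\sin\psi$. Choose $\psi_0$ so that $\om\perp\na u(x_0)$. At $(x_0,\psi_0)$, regularity and \eqref{p1} give
$$
p_1[u]=0,\qquad\pa_\psi p_1[u]\ne0,\qquad p_R[u]\ne0 .
$$
The symbols, and the identity $\cW=0$, extend to complex $\psi$ near $\psi_0$. For real $x$ near $x_0$, the implicit function theorem gives a complex $\psi(x)$ at which $p_1[u]=0$. There $p_1[v]=0$ as well.

Thus $\zeta=-x+i\om$ satisfies $\zeta\cdot\na u(x)=\zeta\cdot\na v(x)=0$. As $\zeta\ne0$ and $\zeta\cdot\zeta=0$, the vectors $\re\zeta$ and $\im\zeta$ are linearly independent. So the two real gradients are parallel near $x_0$, and by analyticity on all of $\cS$.
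\end{proof}

\subsection{The linearization at the dipole}
The dipole is not regular, and half a derivative is lost there. We write $T_1[d]=A_++A_-$, where $A_\pm$ changes degrees by $\pm1$. In the standard orthonormal basis $Y_l^m$, the recurrence formulas in \cite[Section 3.1]{KMO1} give
$$
A_+Y_l^m=(l+2)\be_{l+1}^mY_{l+1}^m,\qquad A_-Y_l^m=3(l+1)\be_l^mY_{l-1}^m,\qquad \be_l^m=\sqrt{\frac{l^2-m^2}{4l^2-1}} .
$$

\begin{lem}\label{lem:subelliptic}
Let $0\le c<1/3$ and $P_0=A_++cA_-$. Every $P$ in some neighborhood of $P_0$ in $\Psi^1$ is injective on $C^\infty(\cS)$.
\end{lem}

\begin{proof}
The numbers $(l+1)\be_l^m$ increase with $l\ge|m|$. Indeed, they vanish at $l=|m|$, and for $l\ge1$ their squares are
$$
\Bigl(1-\frac{m^2}{l^2}\Bigr)\frac{l^2}{2l-1}\,\frac{(l+1)^2}{2l+1}.
$$
Hence $\|A_-f\|\le3\|A_+f\|$. Since $A_+$ is injective, $P_0$ is injective on smooth functions. It is also injective on $L^2(\cS)$: if $P_0f=0$, then $(A_++c\tau^{-2}A_-)\tau^\La f=0$ for $\tau<1$, and we may take $\tau$ so close to $1$ that $c\tau^{-2}<1/3$.

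Let $\te$ be the latitude, and let $\nu$ be a covector. By \eqref{pr}, the principal symbol of $P_0$ is
$$
p_0=\tfrac12(1+3c)\,|\nu|\sin\te-\tfrac i2(1-3c)\,\nu_\te\cos\te .
$$
It vanishes only where $\te=\nu_\te=0$. There the principal symbol of $[P_0^*,P_0]$ is
$$
2\{\re p_0,\im p_0\}=\tfrac12(1-9c^2)|\nu|>0 .
$$
Set $H(P)=[P^*,P]+MP^*\La^{-1}P$. For large $M$, the operator $H(P_0)\in\Psi^1$ has positive principal symbol. The map $H$ is continuous from $\Psi^1$ to $\Psi^1$. G\aa rding's inequality for $H(P_0)$ therefore gives, uniformly for $P$ near $P_0$,
$$
\|f\|_{H^{1/2}}^2\le C\bigl(\lan H(P)f,f\ran+C\|f\|^2\bigr)\le C'\bigl(\|Pf\|^2+\|f\|^2\bigr).
$$
If $P_n\to P_0$, $P_nf_n=0$ and $\|f_n\|=1$, then a subsequence of $(f_n)$ converges in $L^2(\cS)$ to a nonzero solution of $P_0f=0$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dipole}]
Let $u,v$ be close to $d$, and put $a=(u+v)/2$, $b=u-v$. Equality of the intensities on $\cS_r$ means that $T_r[a]b=0$. By \eqref{bands},
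$$
R^3T_R[d]-T_1[d]=(R^2-1)A_+,\qquad T_1^\la[d]=\la\,(A_++\la^{-2}A_-).
$$
The first identity and Lemmas~\ref{lem:symbol} and~\ref{lem:subelliptic} prove (i). If $\rho<1/\sqrt3$, choose $\sqrt3<\la<1/\rho$. The second identity shows that $T_1^\la[a]\la^\La b=0$ forces $b=0$.

If $\rho\ge1/\sqrt3$, Proposition~\ref{prop:example} with $m=1$ and a rotation give a nonzero $e\in\cM_\rho$ with $\na d\cdot\na e=0$ on $\cS$. Then $d\pm\ve e$ have the same intensity on $\cS$ for every $\ve$.
\end{proof}

\section{Backus problem on two spheres}\label{sec:two}

Let
$$
\cZ=\bigl\{(a,b)\in\cH^2:\ \na a\cdot\na b=0 \ \mbox{ on } \ \cS\cup\cS_R,\quad\cW(a,b)\not\equiv0\bigr\}.
$$

\begin{prop}[Entropy bound]\label{prop:entropy}
Almost surely, an admissible random potential is not of the form $a$ or $a+b$ with $(a,b)\in\cZ$.
\end{prop}

\begin{proof}
Let $\pi(a,b)$ denote either $a$ or $a+b$. The set $\cZ$ is a countable union of sets
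$$
\cZ'=\{(a,b)\in\cZ:|a|_\la+|b|_\la\le M\},\qquad\la>1 .
$$
We give $\cZ'$ the separable metrizable topology of $\cH_{1/\la}^2$. It suffices to show that each $z_0\in\cZ'$ has a neighborhood $\mathcal O\subset\cZ'$ such that $\pi(\mathcal O)$ is contained in a set of probability zero. Define $c>0$ by $Q^c=\la^{1/4}$, and fix $0<\tau<c^2/1200$.

\smallskip
\textit{Step 1: few degrees of freedom.} For $z=(a,b)$, let
$$
L_z=\begin{pmatrix}T_1[b]&T_1[a]\\ T_R[b]&T_R[a]\end{pmatrix}.
$$
The equations defining $\cZ$ are bilinear, so
\begin{equation}\label{secant}
L_{(z+z')/2}(z-z')=0\quad\mbox{for } \ z,z'\in\cZ' .
\end{equation}
The principal symbol of $L_{z_0}$ has determinant $-\cW(z_0)$. This is a nonzero analytic function on the connected manifold $\Sigma$, so its zero set has measure zero. Choose a smooth real function $\chi$ that equals $1$ near this set and has mean square less than $\tau$. Let $E$ be a matrix operator of order zero whose principal symbol is $1-\chi$ times the inverse of that of $L_{z_0}$. Then
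$$
K=I-EL_{z_0}\La^{-1}
$$
has principal symbol $\chi I$. By the local Weyl law, the squared Hilbert--Schmidt norm of $K\Pi_N$ is at most $3\tau N^2$ for large $N$. Hence at most $48\tau N^2$ of its singular values exceed $1/4$. We obtain operators $K_N$ with
$$
\mathop{\mathrm{rank}}K_N\le48\tau N^2,\qquad\|K_N\|\le\|K\|,\qquad\|K\Pi_N-K_N\|\le1/4 .
$$

By Lemma~\ref{lem:symbol}, we can choose $\mathcal O$ so that $\|E(L_{z_0}-L_z)\La^{-1}\|\le1/4$ for $z\in\mathcal O$. The same bound then holds for midpoints. Let $z,z'\in\mathcal O$, and put $f=\La(z-z')$ and $\ve=\la^{-N/2}$. By \eqref{secant}, $\|f-Kf\|\le\|f\|/4$. By the definition of $\cZ'$, $\|(I-\Pi_N)f\|\le C\ve$. Therefore
\begin{equation}\label{cone}
\|f\|\le2\|K_Nf\|+C\ve,
\end{equation}
with $C$ independent of $N$.

The sets $K_N\La\mathcal O$ are uniformly bounded and lie in spaces of real dimension at most $96\tau N^2$. For large $N$, they can be covered by $\ve^{-200\tau N^2}$ sets of diameter $\ve$. By \eqref{cone}, $\pi(\mathcal O)$ is covered by as many balls of radius $C\ve$ in $L^2(\cS)$.

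\smallskip
\textit{Step 2: small balls.} In such a ball, every Gauss coefficient is confined to an interval of length $2C\ve$. For a coefficient of degree $1\le l\le cN$, this event has probability at most $2C\ve Q^{cN}=2C\ve^{1/2}$. For large $N$, that is at most $\ve^{1/3}$, and there are at least $c^2N^2/2$ such coefficients. By independence, the union of the balls has probability at most
$$
\ve^{(c^2/6-200\tau)N^2},
$$
which tends to zero as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Call $u\in\cM_\rho$ \textit{good} if it is regular and is not of either form in Proposition~\ref{prop:entropy}. An admissible random potential is almost surely good. We prove (i) and (ii) for every good $u$.

(i) Put $a=(u+v)/2$ and $b=(u-v)/2$. Then $u=a+b$, and $\na a\cdot\na b=0$ on both spheres. Since $(a,b)\notin\cZ$, we have $\cW(u,v)=-2\cW(a,b)\equiv0$. By Lemma~\ref{lem:parallel}, $\na u$ and $\na v$ are parallel on $\cS$. Their lengths agree, so $|\na a|^2|\na b|^2=0$ on $\cS$. By analyticity one factor vanishes identically, and hence $a=0$ or $b=0$.

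(ii) Suppose that $b\in\cH$ satisfies $\na u\cdot\na b=0$ on both spheres. Since $(u,b)\notin\cZ$, Lemma~\ref{lem:parallel} shows that $\na b$ is both parallel and orthogonal to $\na u\ne0$ on $\cS$. Thus $b=0$.

For $\la>1$ close to $1$, the symbols of $T_1^\la[u]$ and $T_R^\la[u]$ have no common zero. So this pair is an overdetermined elliptic system. It is injective on $H^1(\cS)$: if $f$ is in its kernel, the previous paragraph applies to the real and imaginary parts of $\la^{-\La}f$. The elliptic estimate therefore holds with no lower order term. By Lemma~\ref{lem:symbol}, for all $a$ in a convex neighborhood $\mathcal V$ of $u$ in $\cH_\rho$,
\begin{equation}\label{local}
\|b\|_{H^1(\cS)}\le C\bigl(|T_1[a]b|_\la+|T_R[a]b|_\la\bigr),\qquad b\in\cH_\rho .
\end{equation}

Bounded subsets of $\cH_\rho$ are relatively compact. By (i), it is thus enough to prove (ii) for $v\in\mathcal V$. Take $a=(u+v)/2$, $b=u-v$ and $\la<\la'<1/\rho$. For $r=1,R$, the norm $|T_r[a]b|_{\la'}$ stays bounded. By \eqref{defT},
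$$
|T_r[a]b|_{1/R}\le C\max_{\cS_r}\bigl||\na u|-|\na v|\bigr| .
$$
H\"older's inequality gives $|F|_\la\le|F|_{1/R}^{\al}|F|_{\la'}^{1-\al}$ with $\al=\log(\la'/\la)/\log(R\la')$. Since $\la$ can be close to $1$ and $\la'$ close to $1/\rho$, \eqref{local} proves (ii).

It remains to prove the last assertion. Good potentials are dense. Indeed, we may add to the Gauss coefficients of degree $l\ge1$ of any element of $\cM_\rho$ independent variables, uniform in $[-\ve\rho^l,\ve\rho^l]$, and the result is admissible.

Let $u$ be good. Suppose that $u_n\to u$ and that $v_n\in\cH_\rho\setminus\{\pm u_n\}$ has the same intensity as $u_n$ on both spheres. By Corollary~\ref{cor:compact} and (i), after passing to a subsequence and changing signs, $v_n\to u$. Then \eqref{local} gives $v_n=u_n$ for large $n$, a contradiction. So all potentials near a good one are determined by their intensities.
\end{proof}

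\section{Backus problem on one sphere}\label{sec:one}

We return to the notation of Section~\ref{sec:lie}, with $t=\rho^2$. Fix $0<\ka\le1/4$ with $s+\ka<3/4$, and put $\ga=\ka+i$. Our singular harmonic functions are
$$
\Theta_\ve(Z)=\Bigl(\frac{\ve}{1-\xi}\Bigr)^\ga,\qquad0<\ve<1 .
$$
For $U$ harmonic in the unit ball, $k\in SU(2)$ and $\si\in\pa\mathbb B$, we set
\begin{gather*}
U^k(Z)=U(kZk^T),\qquad [U]_\si=|U(0)|+\sup_\cN\de^2\ell_\si^{-5/4}|DU|,\\
j[U](\xi)=(4tU_\eta+2\xi U)\bigl(\diag(\xi,t/\xi)\bigr).
\end{gather*}
The function $j[U]$ is holomorphic in $t<|\xi|<1$. With $e_1=(1,0)$, we have $[U^k]_{e_1}=[U]_{ke_1}$.

\subsection{Rigidity at a singularity}

\begin{prop}\label{prop:rigid}
Let $U,V$ be real harmonic functions with $G_t[U]=G_t[V]$ on $\cQ_t$. Suppose that $k_n\to k$, $\ve_n\to0$ and
$$
\sup_n\,[U^{k_n}-\Theta_{\ve_n}]_{e_1}<\infty .
$$
Then $j[U^k]$ and $j[V^k]$ have finite nontangential limits $q_U$ and $q_V$ at $\xi=1$, and $q_V\in\{0,q_U,-q_U\}$.
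\end{prop}

\begin{proof}
Write $U_n=U^{k_n}$, $V_n=V^{k_n}$ and $\ell=\ell_{e_1}=|1-\xi|$. All weights below have center $e_1$.

\smallskip
\textit{Step 1: a bound for the competitor.} The hypothesis gives $U_n\prec C\mu$, where $\mu$ has gauge $\chi(x)=x^{1/4}+(\ve_n/x)^\ka$. At the point $(1-\tau)Z$, the values of $\de$ and $\ell$ are comparable to $\de(Z)+\tau$ and $\ell(Z)+\tau$. Splitting the integral at $\tau=\ell$, we find $\bar\mu\le C(\ell/\de)(1+\chi(\ell))$. The expression $G_t$ is rotation invariant, so we may estimate it in normal form. By Lemma~\ref{lem:transfer} and \eqref{mubar}, on $\cQ_t$,
$$
|G_t[U_n]|\le C(\mu\bar\mu+\de\mu^2)\le C\de^{-3}\ell^2\chi(\ell)\bigl(1+\chi(\ell)\bigr)\le C\de\mu_n^2,
$$
where $\mu_n$ has gauge
$$
\phi_n(x)=x^{1/8}+(\ve_n/x)^{\ka/2}+(\ve_n/x)^\ka .
$$
Theorem~\ref{thm:apriori} gives $V_n\prec C\mu_n$. This step and the next also apply with $V=U$.

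\smallskip
\textit{Step 2: the limit equation.} By Lemma~\ref{lem:transfer}, for $\rho\le|\xi|<1$,
$$
|j[V_n]'(\xi)|\le C(1-|\xi|)^{-2}\,|1-\xi|\,\phi_n(|1-\xi|).
$$
Letting $n\to\infty$, we get $j[V^k]'=O(|1-\xi|^{-7/8})$ in each Stolz angle at $1$. So $q_V$ exists. For $x\ge1$, integrate the displayed inequality from $1-\tau$ to $1-\ve_nx$. Let $n\to\infty$ and then $\tau\to0$. This gives
\begin{equation}\label{match}
\limsup_{n\to\infty}\bigl|j[V_n](1-\ve_nx)-q_V\bigr|\le Cx^{-\ka/2}.
\end{equation}

Apply Lemma~\ref{lem:blowup} to $V_n$. Since $\ve_nM_n=\phi_n(\ve_n)\to2$, we may omit the denominator in the definition of $W_n$. The right-hand side of \eqref{model} is then $\ve_nG_t[V_n]+o(1)$, and $J_n(-x,0)=j[V_n](1-\ve_nx)+o(1)$. By \eqref{match} and \eqref{dJ}, a subsequence of $J_n$ converges in $\cD_t$ to a function $J$ such that
\begin{equation}\label{Jeq}
J_X=2A-tB_y,\qquad J_y=2B+4tB_\eta,\qquad|J(-x,0)-q_V|\le Cx^{-\ka/2}.
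\end{equation}
By \eqref{model}, $AJ+tB^2$ is the same for $U$ and for $V$.

For $U$ the limits are explicit. The function $U_n-\Theta_{\ve_n}$ is controlled by the weight with gauge $Cx^{1/4}$, for which $\ve_nM_n\to0$. By Lemma~\ref{lem:blowup}, it contributes nothing to $A$ and $B$. Hence, with $F(X)=(-X)^{-\ga}$, the limits for $U$ are $A=F'$, $B=0$ and $J=q_U+2F$. The limits for $V$ therefore satisfy
\begin{equation}\label{limit}
AJ+tB^2=(q_U+2F)F'\quad\mbox{in } \ \cD_t .
\end{equation}
From now on $A,B,J$ refer to $V$, and we assume that $q_V\ne0$.

\smallskip
\textit{Step 3: $B=0$ in $\cD_t$.} Fix $\vt\in(t,1)$ and $c=(1-\vt)/4$. Passing to the limit in Lemma~\ref{lem:transfer}, we get, for $|\eta|<\vt$ and $x\ge1$,
$$
|A|\le Ch^{-2}|X|\bigl(|X|^{-\ka/2}+|X|^{-\ka}\bigr),\qquad|B(-x,0,\eta)|\le Cx^{-(1+\ka)/2}.
$$
If $X=-x$ and $|y|^2\le cx$, then $h\ge x/2$. We use Cauchy's inequalities in $\eta$, and integrate $B_y=-4A_\eta$ and then $J_y$ with respect to $y$. In that region, at $\eta=t$, we obtain
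\begin{equation}\label{far}
x|A|+x^{1/2}\bigl(|B|+|J_y|\bigr)+|J-q_V|\le Cx^{-\ka/2}.
\end{equation}
Differentiating \eqref{limit} and the first equation of \eqref{Jeq} in $y$ gives
\begin{equation}\label{system}
JB_X=-AJ_y-2tBB_y,\qquad(J_y-2B)_X=-tB_{yy}.
\end{equation}

Let $x_0$ be large, and put $e=x-x_0-|y|^2/c$. On the set $\{X=-x,\ e>0\}$ we have $|J|\ge|q_V|/2$, and by \eqref{far} the supremum $N$ of $e\,x^{-1/2}|B|$ is finite. Cauchy's inequalities in $y$, on discs whose radius is a small multiple of $e\,x^{-1/2}$, yield
$$
|B_y|\le CNx\,e^{-2},\qquad|B_{yy}|\le CNx^{3/2}e^{-3}.
$$
For fixed $y$, the ratio $x/e$ decreases in $x$. Integrating the second equation of \eqref{system} from $x$ to $\infty$ thus gives $|J_y|\le CNx^{3/2}e^{-2}$. The first equation and \eqref{far} then give
$$
|B_X|\le Cx_0^{-\ka/2}Nx^{1/2}e^{-2}.
$$
One more integration shows that $N\le Cx_0^{-\ka/2}N$, with $C$ independent of $x_0$. So $N=0$ for large $x_0$, and $B=0$ in $\cD_t$ by analytic continuation.

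\smallskip
\textit{Step 4: a square root.} Now $J_X=2A$. Integrating \eqref{limit} from $X=-\infty$, we obtain
$$
J(X,0)^2=\bigl(q_U+2F(X)\bigr)^2+q_V^2-q_U^2\quad\mbox{for } \ \re X<0 .
$$
If $q_V^2\ne q_U^2$, the polynomial $(q_U+2\zeta)^2+q_V^2-q_U^2$ has a simple root $\zeta$, and $\zeta\ne0$ because $q_V\ne0$. The imaginary parts of the numbers $-(\log\zeta+2\pi in)/\ga$, $n\in\mathbb Z$, have spacing $2\pi\ka/(1+\ka^2)<\pi$. One of these numbers is therefore $\log(-X)$ for some $X$ with $\re X<0$, and there $F(X)=\zeta$. Since $F'\ne0$, the square of the holomorphic function $J(\cdot,0)$ has a simple zero. This is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}
We need to know that a given potential is tame at most boundary points. Let $U_l$ be the homogeneous part of degree $l$ of $U$.

\begin{lem}\label{lem:maximal}
It holds that $\int_{\pa\mathbb B}[U]_\si^2\,d\si\le C\sum_l\|U_l\|_{L^2(\cS)}^2$.
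\end{lem}

\begin{proof}
Holomorphic functions $g$ on $\mathbb B$ satisfy (see \cite[Theorem 2.1]{Zh})
$$
\sup_{a\in\mathbb B}\,(1-|a|^2)^4|g(a)|^2\le C\int_{\mathbb B}|g(a)|^2(1-|a|^2)\,da .
$$
Apply this to $g(a)=DU(aa^T)(1-\lan a,\si\ran^2)^{-5/4}$, and integrate in $\si$ using \eqref{FR}. By the orthogonality of homogeneous parts, the integral in the statement is at most
$$
C|U(0)|^2+C\int_{\mathbb B}|DU(aa^T)|^2(1-|a|^2)^{1/2}da\le C\sum_l(l+1)^{1/2}\int_{\pa\mathbb B}|U_l(\si\si^T)|^2d\si .
$$
By Schur's lemma, the last integral equals $c_l\|U_l\|^2_{L^2(\cS)}$, with $c_l$ independent of $U_l$. For $U_l=\xi^l$, the two mean squares are $1/(2l+1)$ and $\int_0^1(1-z^2)^ldz$. Hence $c_l\le C(l+1)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The function
$$
P_\ve=\Theta_\ve+\bigl(\ve/(1-\eta)\bigr)^{\bar\ga}-2\re\ve^\ga
$$
is harmonic, is real on $\RR^3$, and vanishes at $0$. The Taylor coefficients of $(1-\xi)^{-\ga}$ are $O(l^{\ka-1})$, and $\|\xi^l\|_{L^2(\cS)}^2=O(l^{-1/2})$. As $s+\ka<3/4$, the function $P_\ve$ corresponds to a magnetic potential of norm $O(\ve^\ka)$ in $\cH_\rho^s$. Also $[P_\ve-\Theta_\ve]_{e_1}\le C$. Indeed, on $\cN$ we have $|1-\eta|\ge\de$ everywhere, and $|\eta|\le1/2$ where $|1-\xi|\le1/2$.

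Let $\ve_n=2^{-n}$, and let $k_n$ be independent and uniformly distributed in $SU(2)$. Define
$$
P=\sum_{n\ge1}(P_{\ve_n})^{k_n^{-1}},
$$
and let $p$ be the corresponding potential. The series converges in $\cH^s_\rho$, uniformly with respect to $(k_n)$, so the range of $p$ is compact.

Fix $u\in\cH_\rho^s$, and let $U$ correspond to $u+p$. Set $Y_n=[U^{k_n}-\Theta_{\ve_n}]_{e_1}$. Then
$$
Y_n\le C+\bigl[U-(P_{\ve_n})^{k_n^{-1}}\bigr]_{k_ne_1},
$$
and the function in brackets is independent of $k_n$. By Lemma~\ref{lem:maximal}, the expectations of the $Y_n$ are bounded. By Fatou's lemma and the law of large numbers, almost surely
$$
\liminf_{N\to\infty}\frac1N\sum_{n\le N}Y_n<\infty\quad\mbox{and}\quad(k_n) \ \mbox{ is equidistributed.}
$$
Fix such an outcome. For large $M$, the indices with $Y_n\le M$ have upper density at least $1/2$. By equidistribution, the closure of each tail of the corresponding subsequence of $(k_n)$ has Haar measure at least $1/2$. So does the set of its accumulation points.

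Let $v\in\cH_\rho$ have the same intensity as $u+p$ on $\cS$. Proposition~\ref{prop:rigid} applies at each of these accumulation points. Hence there is $H\in\{V,V-U,V+U\}$ such that $j[H^k]$ has nontangential limit $0$ at $\xi=1$ for a set of $k$ of positive measure. For $k_\psi=\diag(e^{i\psi/2},e^{-i\psi/2})$, we have
$$
j[H^{kk_\psi}](\xi)=e^{-i\psi}j[H^k](e^{i\psi}\xi).
$$
By Fubini's theorem, for a set of $k$ of positive measure, $j[H^k]$ has nontangential limit $0$ on a subset of the unit circle of positive length. By the Luzin--Privalov theorem \cite[Chapter III]{Ko}, a holomorphic function with this property vanishes identically.

The real-analytic function $k\mapsto j[H^k](\rho)$ therefore vanishes on $SU(2)$. Its real part is the value of $2\rho(H^k+DH^k)$ at the real point $z=(\rho,0,0)$. So $H+DH=0$ on the real sphere of radius $\rho$, and $H=0$. If $V=0$, then $U=0$ by \eqref{radial}. In every case $v=\pm(u+p)$, that is, $u+p\in\cU$.

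The set $\cU$ is invariant under nonzero scalar multiples. Thus $u+cp=c(u/c+p)\in\cU$ almost surely for each $c>0$, and $\cU$ is dense. The complement of $\cU$ is the union over $n$ of the sets of $u$ that share their intensity with some $v\in\cH_\rho$ such that $\min_\pm\|v\mp u\|\ge1/n$. These sets are closed, by Corollary~\ref{cor:compact}. Since $p$ is magnetic, the same conclusions hold in $\cH^s_\rho\cap\cM_\rho$.
\end{proof}

\appendix

\section{Ambiguous fields with arbitrarily deep sources}\label{app}

The following construction uses the idea of \cite{Ba2}, with a sectoral harmonic in place of the dipole.

\begin{prop}\label{prop:example}
Let $m\ge1$, $(2m+1)^{-1/2}\le\rho<1$ and $b=\re(x_1+ix_2)^m/|x|^{2m+1}$. There is a nonzero $a\in\cM_\rho$ with $\na a\cdot\na b=0$ on $\cS$. Hence $b+a$ and $b-a$ have the same intensity on $\cS$.
\end{prop}

\begin{proof}
We seek $a=\sum_{l\ \mathrm{odd}}a_lP_l(z)$ on $\cS$, where $z=x_3$ and $P_l$ is the Legendre polynomial. On $\cS$,
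$$
\na a\cdot\na b=\bigl[(m+1)\La a-mz\,a'(z)\bigr]\,b .
$$
Recall that $zP_k'=kP_k+\sum(2l+1)P_l$, the sum being over $l=k-2,k-4,\dots$. With $\tau_l=a_l+a_{l+2}+\cdots$, the bracket vanishes if $(l+m+1)a_l=m(2l+1)\tau_{l+2}$ for all odd $l$. This is achieved by
$$
\tau_1=1,\qquad\tau_{l+2}=\frac{l+m+1}{(2m+1)(l+1)}\,\tau_l,\qquad a_l=\tau_l-\tau_{l+2}.
$$
Since $\tau_{l+2}/\tau_l\to1/(2m+1)$, the series defines a nonzero element of $\cM_\rho$.
\end{proof}

\end{document}
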